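\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\p{\partial}
\def\calH{\mathcal{H}}
\def\tw{\operatorname{tw}}
\def\pw{\operatorname{pw}}
\def\gon{\operatorname{gon}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Proof}{\par\noindent{\bf Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Treewidth of large grids in three and more dimensions:\\
minimal separators in the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the treewidth of the grid graph $[n]^d$ for fixed $d\ge3$ and large $n$.
We prove that it equals the pathwidth when $d$ is odd, and is smaller by at most one
when $d$ is even. In particular, the $n\times n\times n$ grid has treewidth
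$\lfloor 3n^2/4+n/2\rfloor$ for all large $n$. The proof treats a separator as a surface
energy. After re-scaling, the parts it separates converge to sets of finite perimeter,
and an anisotropic isoperimetric inequality identifies the limit. The same argument shows
that $[n]^3$ and $[n]^4$ have gonality $n^2$ and $n^3$ for all large $n$.
\end{abstract}

\section{Introduction}
How much is gained by taking a graph apart along a tree instead of along a path? For the
square grid nothing is gained: its treewidth and its pathwidth both equal its side length.
For the cubic grid the best decomposition along a path is known. Its treewidth, to the best
of our knowledge, has not been determined even to leading order.

We answer this question for all large cubic grids, and in every higher dimension up to an
error of at most one. The method comes from the mathematical theory of crystal shapes.

To fix notation, let $G$ be the graph on $V=[n]^d=\{1,\ldots,n\}^d$ in which points at
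distance one are adjacent, and write $\sigma(y)=y_1+\cdots+y_d$.
\\[2mm]
{\bf Definition} {\it A tree decomposition of $G$ assigns a bag $X_t\subset V$ to each node
$t$ of a tree, in such a way that every edge lies in a bag and the bags containing a given
vertex form a subtree. The treewidth $\tw(G)$ is the least possible value of
$\max_t|X_t|-1$. The pathwidth $\pw(G)$ is defined in the same way with paths in place of trees.}
\\[2mm]
The pathwidth and the bandwidth of $G$ both equal
\be\label{w}
 w=\sum_{i=0}^{d-1}\max_{s\in\Z}W_i(s),\qquad
 W_i(s)=\#\{y\in[n]^i:\ s-n<\sigma(y)<s\},
\ee
where $[n]^0$ is a single point with $\sigma=0$. This follows from the vertex-isoperimetric
theorem for grids \cite{Mo,BL1}. The formula is due to Billera and Blanco \cite{BB}. For $d=3$
it reads $w=\lfloor 3n^2/4+n/2\rfloor$; see FitzGerald \cite{Fi} and Otachi and Suda \cite{OS}.

The continuum counterpart of $w$ is defined as follows. Put $Q=(0,1)^d$ and
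\[
 F_d(s)=|\{y\in Q:\sigma(y)<s\}|,\qquad f_d=F_d',\qquad I_d=f_d\circ F_d^{-1}\ \mbox{ on }(0,1),
\]
with $I_d(0)=I_d(1)=0$. Since $f_d(s)=F_{d-1}(s)-F_{d-1}(s-1)$, the last term of \eqref{w} gives
\be\label{wasym}
 w=\bigl(I_d(\tfrac12)+o(1)\bigr)n^{d-1},\qquad I_3(\tfrac12)=\tfrac34 .
\ee

Lower bounds for treewidth usually start from a bag whose removal leaves no component with
more than half of the vertices \cite{RS}; for product graphs see \cite{CK,KOY}. Some union of
the components then holds between about a third and a half of the vertices. The isoperimetric
theorem therefore gives $\tw(G)\ge(I_d(\frac13)-o(1))n^{d-1}$, which is $(0.698\ldots-o(1))n^2$
for $d=3$. We know of no better published bound. The difficulty is that a bag may leave many
components, and one of its vertices may serve as boundary for up to $2d$ of them. We proceed
in five steps.

(1) Represent each part left by a separator by its re-scaled empirical measure.

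(2) Show that these measures converge to a partition of $Q$ into sets of finite perimeter.
In the limit, a piece of interface is shared by only two parts.

(3) Bound the size of the separator below by an anisotropic perimeter of this partition.

(4) Solve the resulting Wulff problem in $Q$, including the case of equality.

(5) Return to the grid, and show that parts which vanish in the limit are of no use.

Steps (1)--(4) follow the scheme by which Au Yeung, Friesecke and Schmidt \cite{AFS} derived
the hexagonal shape of sticky disc clusters; they credit the use of empirical measures to
\cite{CF}. Related continuum limits of lattice perimeters appear in \cite{ABC,BE}, and the
variational theory of partitions is developed in \cite{AB}. The new ingredients are the
application to separators with many parts, and step (5), which turns an asymptotic statement
into an exact one.

The first result concerns arbitrary separators. We say that $X\subset V$ \emph{separates} a
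family of sets, called \emph{parts}, if they partition $V\setminus X$ and no edge joins two of
them. Parts may be empty or disconnected. The re-scaled empirical measure of $A\subset V$ is
\[
 \mu_A=n^{-d}\sum_{y\in A}\delta_{y/n}.
\]

\begin{theorem}\label{T1} (Formation of two half-cubes)
Let $d\ge3$ and $0<v\le\frac12$. For a sequence $n\to\infty$, let $X_n$ separate parts with at
most $(v+o(1))n^d$ vertices each. Then:\\[1mm]
(i) $\liminf n^{1-d}|X_n|\ge I_d(v)/(2v)$.\\[1mm]
(ii) Suppose $v=\frac12$ and $|X_n|\le(I_d(\frac12)+o(1))n^{d-1}$. Along a subsequence, and after
reflecting some coordinates, there are two parts whose empirical measures converge weak* to
Lebesgue measure on $Q\cap\{\sigma<d/2\}$ and on $Q\cap\{\sigma>d/2\}$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T2} (Treewidth)
For each $d\ge3$ there is $n_0$ such that for all $n\ge n_0$,
\[
 \tw([n]^d)=w\ \mbox{ if $d$ is odd},\qquad w-1\le\tw([n]^d)\le w\ \mbox{ if $d$ is even}.
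\]
In particular, $\tw([n]^3)=\lfloor 3n^2/4+n/2\rfloor$ for all large $n$.
\end{theorem}

Some restriction on $n$ is necessary, since $[2]^3$ has treewidth $3$ while $w=4$. The proof
uses compactness and gives no explicit $n_0$. For even $d$ we do not decide between the two values.

Theorem \ref{T1} also has a consequence for chip-firing. The (divisorial) gonality $\gon(G)$
is the least number of chips that can be placed on $G$ so that every vertex can be given a
chip by chip-firing moves which leave no vertex in debt. Van Dobben de Bruyn \cite{vD}
conjectured that the $l\times m\times n$ grid has gonality $lmn/\max(l,m,n)$. Elongated boxes
were treated in \cite{Ech}. The general bound $\gon\ge\tw$ of \cite{vDG} is too weak for cubes,
because $\tw([n]^3)\le w$.

\begin{theorem}\label{T3} (Gonality)
If $d\in\{3,4\}$ and $n$ is large, then $\gon([n]^d)=n^{d-1}$.
\end{theorem}

Throughout, $d$ is fixed, $n$ is large, and constants depend only on $d$ unless stated otherwise.

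\section{Discrete perimeter}

For $A\subset V$ let $\p A$ be the set of vertices outside $A$ with a neighbor in $A$, and put
\[
 \Phi(v)=\min\{|\p A|:\ |A|=v\}.
\]
For $y\in\Z^d$ and $0\le i<d$ let $s_i(y)=y_{d-i}+\cdots+y_d$. The \emph{simplicial order}
$\prec$ on $\Z^d$ is the lexicographic order of the vectors $(s_{d-1},\ldots,s_0)$. Thus points
are ordered by $\sigma$, and among points with equal $\sigma$ a larger first coordinate comes
earlier, and so on. The order is invariant under translation. We use two theorems of
Bollob\'as and Leader.

\begin{theorem}\label{BL} {\rm\cite{BL1,BL2}}
(a) The first $v$ points of $V$ in the simplicial order form a set with $|\p A|=\Phi(v)$.\\
(b) If $|A|\le n^d/2$, the number of edges between $A$ and $V\setminus A$ is at least
\[
 \min_{r=1,\ldots,d}\ r\,|A|^{1-1/r}n^{d/r-1}.
\]
\end{theorem}

Since $n\ge|A|^{1/d}$, part (b) implies
\be\label{iso}
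 |\p A|\ge\frac1{2d}|A|^{(d-1)/d}\qquad\mbox{for }|A|\le n^d/2 .
\ee
We shall need the behavior of $\Phi$ near its maximum, so we derive \eqref{w} in a form which
shows it.

\begin{lemma}\label{L:formula}
Let $z$ be the $v$-th point of $V$ and $A=\{y\in V:y\preceq z\}$. Then
$\p A=\{y\in V: z\prec y\preceq z+e_d\}$, and
\be\label{Phi}
 \Phi(v)=\sum_{i=0}^{d-1}W_i(s_i(z)).
\ee
\end{lemma}
\Proof
The vector $e_d$ is the largest of the vectors $\pm e_j$, so every $y\in\p A$ satisfies
$z\prec y\preceq z+e_d$. Conversely, let $y\in V$ satisfy these inequalities, and let $j$ be the
last index with $y_j>1$. Then $y-e_j$ is the first point of $V$ which is $\succeq y-e_d$. As
$z\succeq y-e_d$, we get $y-e_j\in A$, and so $y\in\p A$.

To count these points for $d\ge2$, write $y=(y_1,y')$, $z=(z_1,z')$ and $k=\sigma(z)$.
Those with $y_1<z_1$ have $\sigma(y)=k$, and correspond to the $y'$ with $k-z_1<\sigma(y')<k$.
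Those with $y_1>z_1$ have $\sigma(y)=k+1$, and correspond to the $y'$ with
$k-n<\sigma(y')\le k-z_1$. Together they number $W_{d-1}(k)$. Those with $y_1=z_1$ give the same
counting problem for $z'$ in dimension $d-1$. In dimension one the count is $W_0(z)$. Now use
Theorem \ref{BL}(a). \eop

By the lemma, adjacent vertices are at most $w$ places apart in the simplicial order. The sets
of $w+1$ consecutive vertices are therefore the bags of a path decomposition, and
\be\label{upper}
 \tw(G)\le\pw(G)\le w .
\ee

\begin{lemma}\label{L:peak}
There are a constant $K\ge1$ and integers $v^*=(\frac12+o(1))n^d$ such that $2v^*\le n^d-w+1$ and
\be\label{peak}
 \Phi(v)\ge w-K\,\frac{|v-v^*|}{n}\qquad\mbox{for all }0\le v\le n^d .
\ee
\end{lemma}
\Proof
The number of points of $[n]^i$ with a given sum is a symmetric and unimodal function of that
sum. Hence $W_i$ is symmetric about $c_i=\frac12((i+1)(n+1)-1)$ and maximal at
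$s_i^*=\lfloor c_i\rfloor$. Define $z^*$ by $s_i(z^*)=s_i^*$ for all $i$. Its coordinates are
$n/2+O(1)$. Let $v^*$ be its position in $V$. Then $\Phi(v^*)=w$ and $v^*=(\frac12+o(1))n^d$.

The point $\bar z=(n+1,\ldots,n+1)-z^*-e_d$ has $s_i(\bar z)=2c_i-s_i^*\ge s_i^*$, so
$z^*\preceq\bar z$. The map $y\mapsto(n+1,\ldots,n+1)-y$ reverses the order, so the position of
$\bar z$ is the number of $y\in V$ with $y\succeq z^*+e_d$. By Lemma \ref{L:formula} this number
is $n^d-v^*-w+1$. Thus $2v^*\le n^d-w+1$.

For $v=0$, \eqref{peak} holds when $K$ is large. Otherwise let $z\ne z^*$ be the $v$-th point,
let $j$ be the largest index with $s_j(z)\neq s_j^*$, and put $t=|s_j(z)-s_j^*|\le dn$.

If $j=0$, then $w-\Phi(v)=0$ unless $z_d=n$. In that case $w-\Phi(v)=1$ and $|v-v^*|=t\ge n/2$.

If $j\ge1$, use $|W_j(s+1)-W_j(s)|\le n^{j-1}$ and $0\le W_i\le n^i$ in \eqref{Phi} to get
\[
 w-\Phi(v)\le(t+d)n^{j-1}.
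\]
Let $\theta=\pm1$ be the sign of $s_j(z)-s_j^*$. Consider the points $y$ with $s_i(y)=s_i^*$ for
$i>j$ and
\[
 0\le\theta(s_j(y)-s_j^*)<\min(t,n/10),\qquad 1\le\theta(s_i(y)-s_i^*)\le n/10\ \ (i<j).
\]
They belong to $V$ and lie strictly between $z^*$ and $z$. Their number is at least a positive
constant times $tn^j$, and hence so is $|v-v^*|$. This proves \eqref{peak}. \eop

\section{Compactness and lower semicontinuity}

For a set $E\subset Q$ of finite perimeter, with reduced boundary $\p^*E$ and unit normal $\nu$,
define
\[
 P(E)=\int_{Q\cap\,\p^*E}\|\nu\|_\infty\,d\calH^{d-1},\qquad\|\nu\|_\infty=\max_i|\nu_i| .
\]
The next statement contains the compactness and lower bound parts of a Gamma-convergence
result. Recovery sequences will not be needed.

\begin{proposition}\label{P1} (Compactness and lower bound)
Fix $m$. Let $X_n$ separate the parts $A_n^1,\ldots,A_n^m$, and assume $|X_n|=O(n^{d-1})$. Along
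a subsequence, $\mu_{A_n^j}$ converges weak* to Lebesgue measure on a set $E^j$ of finite
perimeter. The sets $E^j$ partition $Q$, and along this subsequence
\be\label{liminf}
 \liminf n^{1-d}|X_n|\ge\frac12\sum_{j=1}^mP(E^j).
\ee
\end{proposition}
\Proof
Give $y\in V$ the cell $n^{-1}(y-[0,1]^d)$, and let $u_n^j$ be the indicator function of the
union of the cells of $A_n^j$. Each face across which $u_n^j$ jumps belongs to a cell of $X_n$.
So the total variation of $u^j_n$ in $Q$ is at most $2d\,n^{1-d}|X_n|$. By compactness in $BV(Q)$,
a subsequence converges in $L^1$ to an indicator function $\chi_{E^j}$, for each $j$. The
empirical measures have the same limits. The $E^j$ partition $Q$ because $|X_n|=o(n^d)$.
We may also assume that
\[
 \lambda_n=n^{1-d}\sum_{y\in X_n}\delta_{y/n}
\]
converges weak* to a measure $\lambda$ on $\overline Q$.

Fix $j$ and a direction $i$. On each grid line in direction $e_i$, consider the maximal runs of
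vertices of $X_n$. On each run, replace $u_n^j$ by its value just before the run, or by $0$ if the
run starts the line. The new function $\tilde u_n$ still converges to $\chi_{E^j}$ in $L^1$.
Along the line it jumps only at the end of a run, hence at most once for each vertex of $X_n$.
So $|D_i\tilde u_n|$ is bounded by a measure obtained from $\lambda_n$ by moving mass through a
distance $O(1/n)$. Lower semicontinuity gives $|D_i\chi_{E^j}|\le\lambda$ in $Q$.

Since $i$ is arbitrary, $\lambda\ge\|\nu\|_\infty\calH^{d-1}$ on $Q\cap\p^*E^j$, for every $j$.
Moreover $\calH^{d-1}$-almost every point of $Q$ lies in none or exactly two of the sets
$\p^*E^j$ \cite[Theorem 4.17]{AFP}. Therefore $2\lambda(Q)\ge\sum_jP(E^j)$. \eop

\section{The Wulff shape in the cube and formation of two half-cubes}

The function $f_d$ is a convolution of indicator functions of intervals, so it is log-concave.
For $d\ge2$ it is a nonconstant polynomial on each interval $(j,j+1)\subset(0,d)$, so $\log f_d$
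is affine on no subinterval of $(0,d)$. Since $I_d'=(\log f_d)'\circ F_d^{-1}$, the function $I_d$
is strictly concave for $d\ge2$. It is symmetric about $\frac12$. The function
$I_1=\chi_{(0,1)}$ is concave as well.

The inequality below is the continuum form of Theorem \ref{BL}(a). We prove it by induction on
the dimension, in the manner of tensorization arguments such as \cite{BM}, because we need its
case of equality.

\begin{proposition}\label{P2} (Wulff shape in the cube)
Every $E\subset Q$ of finite perimeter satisfies $P(E)\ge I_d(|E|)$. If $d\ge3$, $|E|=\frac12$ and
equality holds, then $E=Q\cap\{\sigma<d/2\}$ up to reflections of coordinates and null sets.
\end{proposition}
\Proof
The inequality is clear for $d=1$. Let $d\ge2$ and $0<|E|<1$, and write $F,f,I$ for
$F_{d-1},f_{d-1},I_{d-1}$. We set $f=0$ outside $(0,d-1)$.

\smallskip\noindent
{\bf Step 1} Let $E_t$ be the slice of $E$ at $y_1=t$ and $u(t)=|E_t|$. Let $\rho$ be the image
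under $y\mapsto y_1$ of the measure $\|\nu\|_\infty\calH^{d-1}$ on $Q\cap\p^*E$. Then
$\rho\ge|Du|$, because $Du$ is the image of $D_1\chi_E$. Slicing of reduced boundaries
\cite[Chapter 18]{Ma} and the induction hypothesis give $\rho\ge P(E_t)\,dt\ge I(u)\,dt$. Hence
\be\label{slice}
 P(E)\ge\int_0^1\max(I(u),|u'|)\,dt+|D^su|(0,1),
\ee
where $D^su$ is the singular part of $Du$.

Put $s(t)=F^{-1}(u(t))\in[0,d-1]$. Let $T$ be the distribution of $s$, and $J$ the smallest closed
interval which carries $T$. Let $M$ be the least measure that dominates both $T$ and Lebesgue
measure on $J$. There is a Borel set $S\subset J$ such that $M$ is Lebesgue measure on $S$ and
equals $T$ on $J\setminus S$. The function $\Theta(r)=|F(S)\cap[0,r]|$ is $1$-Lipschitz, and the
oscillation of $\Theta\circ u$ is $|F(S)|$. Thus
\[
 \int_Sf\,dM=|F(S)|\le|D(\Theta\circ u)|(0,1)\le\int_{\{s\in S\}}|u'|\,dt+|D^su|(0,1).
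\]
Also $\int_{J\setminus S}f\,dM=\int_{\{s\notin S\}}I(u)\,dt$. Adding these and using \eqref{slice},
we obtain
\be\label{PM}
 P(E)\ge\int f\,dM=\int_0^Lf(q(\tau))\,d\tau .
\ee
Here $L=M(J)\ge1$, and $q:[0,L]\to J$ is the quantile function of $M$. It is nondecreasing and
$1$-Lipschitz, because $M$ dominates Lebesgue measure on $J$.

\smallskip\noindent
{\bf Step 2} Since $T\le M$ has mass one and $F$ is nondecreasing,
\[
 \int_0^1F(q)\,d\tau\le\int F\,dT=|E|\le\int_{L-1}^LF(q)\,d\tau .
\]
So for some $r\in[0,L-1]$ the function $\phi(\tau)=F(q(r+\tau))$ has integral $|E|$ over $[0,1]$.
Choose $b$ with $F_d(b+1)=|E|$. Then $\psi(\tau)=F(b+\tau)$ has the same integral.

The function $q(r+\tau)-b-\tau$ is nonincreasing. Hence there is $\tau_0$ with $\phi\ge\psi$
before $\tau_0$ and $\phi\le\psi$ after it. Put $\gamma=\phi(\tau_0)$. Then
$\psi\le\phi\le\gamma$ before $\tau_0$, and $\gamma\le\phi\le\psi$ after it. If
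$\gamma\in\{0,1\}$, this forces $\phi=\psi$. Otherwise subtract from $I$ a supporting affine
function at $\gamma$. The result $\tilde I$ is nondecreasing on $[0,\gamma]$ and nonincreasing on
$[\gamma,1]$, so $\tilde I(\phi)\ge\tilde I(\psi)$ pointwise. In either case
\be\label{major}
 P(E)\ge\int_0^1I(\phi)\,d\tau\ge\int_0^1I(\psi)\,d\tau=\int_b^{b+1}f=f_d(b+1)=I_d(|E|).
\ee

\smallskip\noindent
{\bf Step 3} Suppose $d\ge3$, $|E|=\frac12$ and $P(E)=I_d(\frac12)$. Then $b=d/2-1$, so
$[b,b+1]\subset(0,d-1)$. As $I$ is strictly concave, equality in \eqref{major} gives $\phi=\psi$,
that is, $q(r+\tau)=b+\tau$ on $[0,1]$. By \eqref{PM}, $f(q)$ vanishes almost everywhere outside
$[r,r+1]$. Since $q$ is continuous and $f$ is positive near $b$ and $b+1$, we get $L=1$ and
$J=[b,b+1]$.

The oscillation of $u$ is therefore $F(b+1)-F(b)=P(E)$. By \eqref{slice} its total variation is
no larger, so $u$ is monotone and
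\[
 \Bigl|\int_{Q\cap\,\p^*E}\nu_1\,d\calH^{d-1}\Bigr|=P(E).
\]
Thus $\nu_1=\pm\|\nu\|_\infty$ almost everywhere, with a constant sign. The same holds for every
coordinate, so $\nu$ is a constant vector $(\pm1,\ldots,\pm1)/\sqrt d$. A set with constant normal
in the convex domain $Q$ is the intersection of $Q$ with a half-space. The volume of $E$
determines which one. \eop

\noindent
{\bf Proof of Theorem \ref{T1}. }
We may pass to a subsequence along which $n^{1-d}|X_n|$ converges to its lower limit, and assume
that this limit is finite. As long as there are two parts with at most $vn^d/4$ vertices each,
merge them. At most $4/v+1$ parts remain, and each merged part has at most $vn^d/2$ vertices.
Proposition \ref{P1} yields limit sets with $|E^j|\le v$ and $\sum_j|E^j|=1$. By Proposition
\ref{P2} and concavity,
\[
 \lim n^{1-d}|X_n|\ge\frac12\sum_jP(E^j)\ge\frac12\sum_jI_d(|E^j|)
 \ge\frac12\sum_j|E^j|\,\frac{I_d(v)}v=\frac{I_d(v)}{2v}.
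\]
This is (i). Under the assumptions of (ii), equality holds throughout. By strict concavity each
$|E^j|$ is $0$ or $\frac12$. The two sets of volume $\frac12$ come from unmerged parts, and
Proposition \ref{P2} identifies them. \eop

\noindent
{\bf Proof of Theorem \ref{T3}. }
Place one chip on each vertex with $y_1=1$. Firing the sets $\{y_1\le j\}$ for $j=1,\ldots,n-1$
moves these chips through all layers. Hence $\gon(G)\le n^{d-1}$.

For the converse we use the scramble bound of Harp, Jackson, Jensen and Speeter \cite{HJJS}. For
any nonempty family of connected vertex sets, it states that $\gon(G)\ge\min(h,e)$. Here $h$ is
the least size of a vertex set meeting every member of the family. The number $e$ is the least
number of edges between $A$ and $V\setminus A$, over all $A$ such that both sets contain a member.

Take the family of all connected sets with at least $n^d/4$ vertices. Theorem \ref{BL}(b) gives
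$e\ge n^{d-1}$, because $r\ge4^{1-1/r}$ for every integer $r\ge1$. A set which meets every member
leaves only components with fewer than $n^d/4$ vertices. By Theorem \ref{T1}(i),
\[
 h\ge\bigl(2I_d(\tfrac14)-o(1)\bigr)n^{d-1}.
\]
It remains to check that $I_d(\frac14)>\frac12$, and we know that $I_d$ is strictly increasing on
$[0,\frac12]$. For $d=3$ we have $F_3(1)=\frac16$ and $f_3(1)=\frac12$. For $d=4$ and $0\le t\le1$,
\[
 F_4(2-t)=\tfrac12-\tfrac23t+\tfrac13t^3-\tfrac18t^4,\qquad f_4(2-t)=\tfrac23-t^2+\tfrac12t^3 .
\]
At $t=3/7$ the first value is below $0.24$ and the second is above $0.52$. \eop

\section{Removal of small parts and exact treewidth}

Theorem \ref{T1} allows parts of size $o(n^d)$. In principle these could let a tree decomposition
jump over the volumes at which $\Phi$ is largest. The next lemma shows that the volumes jumped
over can be realized at no extra cost, and often with a saving. It rests on the usual compression
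along lines. The rounding in (ii) is the midpoint operation of discrete convex analysis \cite{Mu}.

\begin{lemma}\label{L:inter} (Interpolation)
Let $X$ separate three parts $A,B,C$. Fix a coordinate direction, and assume that no grid line in
this direction is contained in $C$. Then:\\[1mm]
(i) $\Phi(v)\le|X|$ for every integer $v$ with $|A|\le v\le|A|+|C|$.\\[1mm]
(ii) For some such $v$ we have $\Phi(v)\le|X|-L/2$, where $L$ is the number of lines in this
direction which meet $C$ and contain at least two vertices of $X$.
\end{lemma}
\Proof
For a line $\ell$, let $A_\ell,C_\ell,X_\ell\subset[n]$ be the positions occupied by $A,C,X$, and
let $a(\ell),c(\ell),x(\ell)$ be their numbers. Write $\ell'\sim\ell$ for adjacent parallel lines.
Given a function $h$ on the lines with values in $\{0,\ldots,n\}$, let $A_h$ consist of the first
$h(\ell)$ vertices of each line $\ell$. Then
\be\label{linecost}
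 |\p A_h\cap\ell|=\max\Bigl(\chi_{\{0<h(\ell)<n\}},\ \max_{\ell'\sim\ell}h(\ell')-h(\ell)\Bigr).
\ee
Call $h$ \emph{admissible} if it is integer valued, $a\le h\le a+c$, and
$h(\ell')-h(\ell)\le x(\ell)$ whenever $\ell'\sim\ell$. For adjacent lines we have
\be\label{incl}
 A_{\ell'}\subset A_\ell\cup X_\ell,\qquad A_{\ell'}\cup C_{\ell'}\subset A_\ell\cup C_\ell\cup X_\ell ,
\ee
so $a$ and $a+c$ are admissible. A line with $x(\ell)=0$ lies in $A$ or in $B$. On such a line
$c(\ell)=0$, and every admissible $h$ equals $0$ or $n$. By \eqref{linecost}, every admissible $h$
therefore satisfies $|\p A_h\cap\ell|\le x(\ell)$ for all $\ell$.

(i) It suffices to show that an admissible $h\neq a+c$ can be raised by one on a single line.
Among the lines on which $\delta=a+c-h$ is largest, choose a line $\ell_0$ on which $h$ is
smallest. Raising $h(\ell_0)$ can fail only if $h(\ell_0)-h(\ell)=x(\ell)$ for some
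$\ell\sim\ell_0$. Since $a+c$ is admissible, we would then have $\delta(\ell)\ge\delta(\ell_0)>0$.
So $\delta$ is largest on $\ell$ too, and $c(\ell)>0$. The latter gives $x(\ell)\ge1$, hence
$h(\ell)<h(\ell_0)$. This contradicts the choice of $\ell_0$.

(ii) Put $g=2a+c$. By \eqref{incl}, $g(\ell')-g(\ell)\le2x(\ell)$ for $\ell'\sim\ell$. We claim
that the inequality is strict if $c(\ell)>0$. Otherwise both inclusions in \eqref{incl} are
equalities, so $X_\ell\subset A_{\ell'}$ and $C_{\ell'}=C_\ell$. As $\ell$ meets $C$ and is not
contained in it, some position in $C_\ell$ is next to a position in $X_\ell$. On $\ell'$ these two
positions give an edge between $C$ and $A$, which is impossible.

Let $h^-=\lfloor g/2\rfloor$ and $h^+=\lceil g/2\rceil$. For each $\ell$, the two integers
$\max_{\ell'\sim\ell}h^\pm(\ell')-h^\pm(\ell)$ differ by at most one, and their sum is
$\max_{\ell'\sim\ell}g(\ell')-g(\ell)$. Hence both are at most $x(\ell)$, and $h^\pm$ are
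admissible. If $c(\ell)>0$, one of the two integers is at most $x(\ell)-1$. If in addition
$x(\ell)\ge2$, then \eqref{linecost} is at most $x(\ell)-1$ for the corresponding function.
Summing over $\ell$ gives $|\p A_{h^-}|+|\p A_{h^+}|\le2|X|-L$. \eop

\noindent
{\bf Proof of Theorem \ref{T2}. }
The upper bound is \eqref{upper}. Suppose that the theorem fails for infinitely many $n$. For
these $n$ we have $\tau:=\tw(G)\le w-1$. We show that, along a subsequence, $\tau=w-1$ and $d$ is
even, which is a contradiction. Let $K$ and $v^*$ be as in Lemma \ref{L:peak}, and fix
$0<\epsilon<1/(12dK)$.

\smallskip\noindent
{\bf Step 1} {\em Choice of a bag.} There is a tree decomposition in which every bag has $\tau+1$
vertices and adjacent bags share exactly $\tau$ vertices \cite[Section 2]{Bo}. Choose a root. For
a node $t$, let $V_t$ be the set of vertices that occur only in bags of $t$ and its descendants.
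Choose $t$ with $|V_t|\ge v^*$ such that $|V_{t'}|<v^*$ for every child $t'$, and put $X=X_t$.

The bag $X$ separates the sets $V_{t'}$ and the \emph{outer part} $V\setminus(V_t\cup X)$. We have
$\p V_{t'}\subset X\cap X_{t'}$, so $|\p V_{t'}|\le\tau$. The outer part is empty if $t$ is the
root. Otherwise it has at most $n^d-v^*-\tau$ vertices, because the $\tau$ vertices which $X$
shares with its parent are not in $V_t$.

Thus all parts have at most $(\frac12+o(1))n^d$ vertices, and $|X|\le w$. By \eqref{wasym} and
Theorem \ref{T1}(ii), two parts $A$ and $B$ converge along a subsequence to the two half-cubes. At
least one of them is a set $V_{t'}$. We call this one $A$, and reflect the grid so that it
converges to the lower half. Let $C$ be the union of all other parts. With $k_0=d(n+1)/2$,
\be\label{misplaced}
 |(A\cup C)\cap\{\sigma>k_0\}|+|(B\cup C)\cap\{\sigma<k_0\}|=o(n^d).
\ee
Moreover
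\be\label{straddle}
 |\p A|\le w-1,\qquad |A|\le v^*-1\le|A|+|C| .
\ee
Only the last inequality needs proof. We have $|A|+|C|=n^d-\tau-1-|B|$. If $B$ is the outer part,
this is at least $v^*-1$. If not, then $|B|\le v^*-1$, and it is at least $n^d-w+1-v^*\ge v^*$ by
Lemma \ref{L:peak}.

\smallskip\noindent
{\bf Step 2} {\em Confinement to a slab.} This is a discrete form of the truncation argument
familiar from the regularity theory of perimeter minimizers \cite{Ma}. Put
$m_k=|(A\cup C)\cap\{\sigma>k\}|$. By \eqref{misplaced}, the nonincreasing sequence $m_k^{1/d}$ is
$o(n)$ for $k\ge k_0$. So there is an integer $k\in[k_0+2,\,k_0+\epsilon n]$ with
\[
 m_{k-1}^{1/d}-m_{k+1}^{1/d}=o(1).
\]
Write $m=m_{k-1}$. Then $m-m_{k+1}\le o(1)\,m^{(d-1)/d}$, and in particular $m_k\ge m/2$.

Move all vertices with $\sigma>k$ into $B$, and move the vertices of $A\cup C$ with $\sigma=k$
into $X$. The new $X$ separates the new parts. The numbers $|A|$ and $|A|+|C|$ change by at most
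$m$, and $|X|$ decreases by
\[
 g_+=|X\cap\{\sigma>k\}|-(m-m_k).
\]
To estimate $g_+$, apply \eqref{iso} to the original set $U=(A\cup C)\cap\{\sigma>k\}$. Its
boundary consists of vertices of $X\cap\{\sigma>k\}$ and of at most $d(m_k-m_{k+1})$ vertices with
$\sigma=k$. Hence
\[
 g_+\ge\frac1{2d}\,m_k^{(d-1)/d}-d(m-m_{k+1})\ge\frac1{8d}\,m^{(d-1)/d}.
\]
So $g_+\ge0$ and $m\le o(n)g_+$. If $g_+=0$, then $m=0$ and $X$ has no vertex with $\sigma>k$, so
nothing has been moved.

Perform the symmetric operation below the level $k_0$, with $A$ and $B$ interchanged. It decreases
$|X|$ by some $g_-\ge0$, and changes $|B|$ and $|B|+|C|$ by at most $o(n)g_-$. The four sets
partition $V$, so $|A|$ and $|A|+|C|$ also change by at most $o(n)g_-$.

Call the resulting sets $A^*,B^*,C^*,X^*$, and put $g=g_++g_-$. Then $|X^*|=|X|-g$, and
\be\label{slab}
 \{\sigma<k_0-\epsilon n\}\subset A^*,\qquad\{\sigma>k_0+\epsilon n\}\subset B^* .
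\ee
In particular $C^*$ contains no grid line.

\smallskip\noindent
{\bf Step 3} {\em The bound $\tau\ge w-1$.} By \eqref{straddle} and Step 2, there is an integer
$v$ between $|A^*|$ and $|A^*|+|C^*|$ with $|v-v^*|\le1+o(n)g$. Lemmas \ref{L:peak} and
\ref{L:inter}(i) give
\[
 w-o(1)(1+g)\le\Phi(v)\le|X|-g\le w-g .
\]
Since $g$ and $|X|$ are integers, it follows that $g=0$ and $|X|=w$. Thus $\tau=w-1$. Also nothing
was moved in Step 2, so \eqref{slab} holds for the original parts $A$ and $B$.

\smallskip\noindent
{\bf Step 4} {\em Odd dimensions.} Suppose that $d$ is odd, and let $p\in C$. By \eqref{slab},
$|\sigma(p)-k_0|\le\epsilon n$. Every corner $z$ of the grid satisfies
$|\sigma(z)-k_0|\ge(n-1)/2>(2d+1)\epsilon n$, because $d$ is odd. So $p$ is not within
$2\epsilon n$ of a corner in all coordinates. That is, for some $i$,
\[
 p_i-1>2\epsilon n\qquad\mbox{and}\qquad n-p_i>2\epsilon n .
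\]
By \eqref{slab}, the line through $p$ in direction $e_i$ starts in $A$ and ends in $B$. It meets
$C$ in between, so it contains at least two vertices of $X$.

One direction works in this way for at least $|C|/d$ vertices of $C$. By \eqref{slab}, each line
contains at most $3\epsilon n$ vertices of $C$. In this direction, therefore, the number $L$ in
Lemma \ref{L:inter}(ii) is at least $|C|/(3d\epsilon n)$. The volume $v$ provided by that lemma
satisfies $|v-v^*|\le|C|+1$, by \eqref{straddle}. With \eqref{peak} we obtain
\[
 w-K\,\frac{|C|+1}{n}\le\Phi(v)\le w-\frac{|C|}{6d\epsilon n}.
\]
Since $\epsilon<1/(12dK)$, this is impossible if $|C|\ge1$.

Hence $C$ is empty, and \eqref{straddle} gives $|A|=v^*-1$. Then
\[
 w-1\ge|\p A|\ge\Phi(v^*-1)\ge w-K/n,
\]
which is false for $n>K$. So $d$ is even, and the theorem follows. \eop

Parity is used only in Step 4. When $d$ is even, the hyperplane $\sigma=k_0$ passes through
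corners of the grid. A small part at such a corner need not meet any line with two vertices of
$X$, and Lemma \ref{L:inter}(ii) then gives no saving. This is the sole source of the gap of one
in Theorem \ref{T2}.

\end{document}
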